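\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tZ}{\widetilde Z}

\title{Multi-dimensional diagonally quadratic BSDEs with unbounded terminal values:
existence without convexity and sharp conditions for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
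Fan, Hu and Tang solved diagonally quadratic systems of backward stochastic differential
equations (BSDEs) with unbounded terminal values under three hypotheses: the terminal value
has all exponential moments, the component $g^i$ of the generator is convex or concave in
$z$, and $g^i$ depends only on the $i$th row of $z$. We prove existence without any of the
three. One exponential moment, of optimal order, suffices. We then determine what uniqueness
requires. In the convex case without coupling in $z$, any larger exponential order is enough.
For convex, strictly quadratic systems with a coupling of order $|z|^{1+\delta}$, the sharp
condition is $\int^\infty -\ln\PP(|\xi|>x)\,x^{-1-2/(1-\delta)}\dd x=\infty$. Without
convexity, a doubly exponential moment is sufficient, and this scale is optimal. In
particular, the scalar BSDE with generator $(z_1^2-z_2^2)/2$ can have a continuum of
solutions, all having exponential moments of every order.

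\medskip\noindent
\emph{Keywords:} multi-dimensional BSDE, diagonally quadratic generator, unbounded terminal
value, non-convex generator, non-uniqueness. \quad \emph{MSC:} 60H10.
\end{abstract}

\section{Introduction}

Let $T>0$, let $B$ be a $d$-dimensional Brownian motion on $(\Omega,\F,\PP)$, and let $(\F_t)$
be its augmented filtration. We study the BSDE
\begin{equation}\label{bsde}
Y_t=\xi+\int_t^T g(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd B_s,\qquad t\in[0,T].
\end{equation}
Here $\xi$ is an $\F_T$-measurable vector in $\R^n$, the generator $g$ is progressively
measurable, and $(Y,Z)$ takes values in $\R^n\times\R^{n\times d}$. The generator is called
diagonally quadratic if $g^i$ grows at most quadratically in the $i$th row of $z$ and
sub-quadratically in the other rows.

Lipschitz generators were treated by Pardoux and Peng \cite{PP}, and scalar quadratic
equations with bounded data by Kobylanski \cite{Ko}. For $n=1$ and unbounded $\xi$, Briand and
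Hu \cite{BH06} obtained existence from one exponential moment by localization and monotone
convergence. Uniqueness is known for convex generators \cite{BH08,DHR}, for certain
perturbations of them \cite{FHT20}, and for data driven by a forward equation \cite{BR}. The
general non-convex case is raised in \cite[Problem 5.5]{FHTguide}.

For $n\ge2$ there is no comparison theorem. A quadratic system may have no bounded solution
even when $\xi$ is bounded \cite{FdR}, and the case of unbounded $\xi$ is one of the problems
listed by Peng \cite{Peng}. Diagonally quadratic systems with bounded data were solved by Hu
and Tang \cite{HT} and by Fan, Hu and Tang \cite[Theorems 2.4 and 2.5]{FHT23}; see \cite{FHT25}
for further structures. Theorem 2.8 of \cite{FHT23} gives existence and uniqueness when $\xi$
has all exponential moments and $g^i$ is Lipschitz in $y$, depends on $z$ only through $z^i$,
and is convex or concave in $z^i$. The strongest extension known to us is \cite{FHT26}. There
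convexity is relaxed to an extended convexity inequality, and the components of linear growth
in $z$ may interact with each other. For general terminal values, that paper still requires all
exponential moments, and each quadratic component still depends on its own row of $z$ only.

The natural goal is to replace ``bounded'' by ``having exponential moments'' in the theorems
for bounded data, with no further hypothesis on the structure of $g$. We show that this is true
for existence (Theorem \ref{thm:ex}) and false for uniqueness (Theorems \ref{thm:cex1} and
\ref{thm:cex2}). We also find the integrability that restores uniqueness (Theorems
\ref{thm:u1}--\ref{thm:u3}).

The existence proof localizes along the a priori bound, as in \cite{BH06}. The monotone passage
to the limit is replaced by Lemma \ref{lem:ML}, which combines three classical tools:
measurable subsequences \cite{KS}, the ordering principle of Brezis and Browder \cite{BB}, and
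the Mittag-Leffler theorem on inverse limits \cite{Bo}. A related iteration on families of
convex constraint sets was recently used by Wang \cite{W} for a particular two-dimensional
system with bounded data. Our assumption (A3) is a variant of the a priori boundedness
condition of Xing and \v Zitkovi\'c \cite{XZ}. The entropy bound in the proof of Theorem
\ref{thm:u1} follows Delbaen, Hu and Richou \cite{DHR}. The time stepping in the proof of
Theorem \ref{thm:u2} is modelled on T\"acklind's uniqueness theorem for the heat equation, as
presented in \cite{Gr}. Multiple solutions of BSDEs were constructed from strict local
martingales by Xing \cite{X}.

Section 2 states the results. Section 3 contains a priori and stability estimates. Existence,
uniqueness and non-uniqueness are proved in Sections 4, 5 and 6. The Appendix contains a lemma
on scalar equations.

\section{Notations and statement of main results}

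\subsection{Notations}

We write $|\cdot|$ for the Euclidean norm, $|y|_\infty=\max_i|y^i|$, $\|\cdot\|_p$ for the norm
of $L^p(\PP)$, and $\E_\tau=\E[\,\cdot\,|\F_\tau]$. The $i$th row of $z$ is $z^i$, with entries
$z^i_j$. The matrix $z(v;i)$ is $z$ with its $i$th row replaced by $v$, and $y(x;i)$ is defined
likewise. For an It\^o process $X$ we write ${\rm d}X=\LL X\dd t+\DD X\dd B$.

A solution of \eqref{bsde} has $Y$ continuous and adapted, $Z$ progressively measurable, and
$\int_0^T(|Z|^2+|g(t,Y,Z)|)\dd t<\infty$ a.s. It is called bounded if $Y$ is bounded. As in
\cite{FHT23}, $Y\in\mathcal E$ means that $\sup_t|Y_t|$ has all exponential moments, and
$Z\in\mathcal M$ means that $\int_0^T|Z|^2\dd t$ has all moments. For BMO martingales and the
Girsanov theorem for them we refer to \cite{Ka}.

We fix a progressively measurable process $\alpha\ge0$, a continuous nondecreasing function
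$\phi\ge0$, and constants $L\ge1$, $\beta\ge0$, $\gamma,\bar\gamma>0$, $\delta\in[0,1)$. We put
\[
r:=\frac2{1-\delta}\ge2 .
\]
Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on these
numbers, on $n$ and $T$, and on the vectors in (A3) below. Conditions on $g$ are required for
a.e.\ $(\omega,t)$, all $i$, and all values of the other variables. We often omit $(\omega,t)$.

\subsection{Statement of the main results}

The existence theorem uses the following assumptions.
\begin{itemize}
\item[(A1)] $|g^i(y,z)|\le\alpha_t+\phi(|y|)+L(|z^i|^2+|z|^{1+\delta})$.
\item[(A2)] With $\lambda=1+|z|+|\bar z|$,
\[
|g^i(y,z)-g^i(\bar y,\bar z)|\le\phi(|y|\vee|\bar y|)
\big[\lambda(|y-\bar y|+|z^i-\bar z^i|)+\lambda^\delta|z-\bar z|\big].
\]
\item[(A3)] There are finitely many vectors $a_k\in\R^n$ such that
$N(y):=\max_k a_k\cdot y>0$ for $y\neq0$, and
\[
a_k\cdot g(y,z)\le\alpha_t+\beta N(y)+\frac\gamma2|a_k^\top z|^2
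\qquad\text{whenever }a_k\cdot y=N(y).
\]
\end{itemize}
If there is no coupling in $z$, then (A2) can be replaced by the following.
\begin{itemize}
\item[(A2$'$)] $g^i$ is continuous in $(y,z)$, depends on $z$ only through $z^i$, and satisfies
$g^i(y,z)-g^i(\bar y,z)\le L|y-\bar y|$ whenever $y^i\ge\bar y^i$. The vectors in (A3) are
$\pm e_1,\dots,\pm e_n$, so that $N(y)=|y|_\infty$.
\end{itemize}
Under (A3) we define
\[
A_t:=\int_0^te^{\beta s}\alpha_s\dd s,\qquad \zeta:=e^{\beta T}N(\xi)+A_T,\qquad
R_t:=\frac1\gamma\ln\E_t[e^{\gamma\zeta}].
\]
We call a solution \emph{admissible} if $\exp(\gamma(e^{\beta t}N(Y_t)+A_t))$ is of class (D).
By Lemma \ref{lem:apriori} this is equivalent to $\E[e^{\gamma\zeta}]<\infty$ together with
\begin{equation}\label{bound}
e^{\beta t}N(Y_t)+A_t\le R_t,\qquad t\in[0,T].
\end{equation}

\begin{thm}\label{thm:ex}
Assume {\rm(A1)}, {\rm(A3)}, and either {\rm(A2)} or {\rm(A2$'$)}. If
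$\E[e^{\gamma\zeta}]<\infty$, then \eqref{bsde} has an admissible solution.

If $\zeta$ has all exponential moments, then a solution is admissible if and only if
$Y\in\mathcal E$. If moreover $\phi$ grows at most exponentially, then every such solution has
$Z\in\mathcal M$.
\end{thm}

\begin{rmk}
(i) Up to constants, (A1) and (A2) are (H1) and (H2) of \cite{FHT23}. Condition (H4) of that
paper with $\lambda=0$ gives (A3) with $N=|\cdot|_\infty$. Conditions (H4) and (H5) together
give (A3) by Lemma \ref{lem:strict}. So Theorem \ref{thm:ex} applies to every generator of
\cite[Theorems 2.4 and 2.5]{FHT23}. Through (A2$'$) it also contains the existence parts of
\cite[Theorem 2.8]{FHT23} and of \cite[Theorem 2.2]{FHT26} (see Remark 2.3(ii) there).

(ii) The exponential order $\gamma e^{\beta T}$ required of $\xi$ cannot be lowered. Take $n=1$,
$g=\beta|y|+\frac\gamma2|z|^2$, and an $\F_\eps$-measurable $\xi\ge0$. For any solution,
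$\exp(\gamma Y_t+\gamma\beta\int_0^t|Y_s|\dd s)$ is a supermartingale. Jensen's inequality gives
$Y_t\ge\xi+\beta\int_t^T\E_t|Y_s|\dd s$ for $t\ge\eps$, so $Y_\eps\ge e^{\beta(T-\eps)}\xi$.
Hence $\E[\exp(\gamma e^{\beta(T-\eps)}\xi)]\le e^{\gamma Y_0}<\infty$.
\end{rmk}

For uniqueness we consider two classes of generators, one without and one with coupling in $z$.
\begin{itemize}
\item[(D)] (A2$'$) holds and $|g^i(y,z)|\le\alpha_t+\beta|y|_\infty+\frac\gamma2|z^i|^2$.
\item[(S)] (A2) holds with $\phi\equiv L$, and there are signs $\eps_i\in\{-1,1\}$ such that,
with $\omega_t(y,z):=\alpha_t+L(1+|y|+|z|^{1+\delta})$,
\begin{equation}\label{strict}
\bar\gamma|z^i|^2-\omega_t(y,z)\le\eps_ig^i(y,z)\le L|z^i|^2+\omega_t(y,z).
\end{equation}
\end{itemize}
Condition (D) implies (A1) and (A3). Condition (S) implies (A1), and also (A3) after $\alpha$ is
replaced by $C(1+\alpha)$ (Lemma \ref{lem:strict}). Under (S) we fix such data for (A3) and use
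them to define $\zeta$.

\begin{thm}\label{thm:u1}
Assume {\rm(D)}, and that for each $i$ one of $g^i,-g^i$ is convex in $z^i$, the sign depending
only on $i$. If $\E[e^{\mu\zeta}]<\infty$ for some $\mu>\gamma$, then \eqref{bsde} has exactly
one admissible solution.
\end{thm}

This contains \cite[Theorem 2.8]{FHT23}. In the coupled case we allow convexity up to a
sub-quadratic perturbation.
\begin{itemize}
\item[(C)] There is a generator $h$ with $h(0,0)=0$ and
\[
|h(y,z)-h(\bar y,\bar z)|\le L|y-\bar y|+L(1+|z|+|\bar z|)^\delta|z-\bar z|
\]
such that $\eps_i(g^i-h^i)$ is convex in $z^i$.
\end{itemize}

\begin{thm}\label{thm:u2}
Assume {\rm(S)} and {\rm(C)}. If $\E[e^{\mu\zeta}]<\infty$ for some $\mu>\gamma$ and
\begin{equation}\label{test}
\int_1^\infty\frac{-\ln\PP(\zeta>x)}{x^{1+r}}\dd x=\infty,
\end{equation}
then \eqref{bsde} has exactly one admissible solution.
\end{thm}

Condition \eqref{test} does not change if $\zeta$ is replaced by $|\xi|+\int_0^T\alpha_t\dd t$.
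For $\delta=0$ it holds for sub-Gaussian data, for instance when $\alpha$ is bounded and
$|\xi|\le C(1+\sup_t|B_t|)$. The next theorem needs no convexity.

\begin{thm}\label{thm:u3}
Assume either {\rm(S)}, or {\rm(D)} together with
\begin{equation}\label{diaglip}
|g^i(y,z)-g^i(y,\bar z)|\le L(1+|z^i|+|\bar z^i|)|z^i-\bar z^i| .
\end{equation}
There is a constant $c_0$, not depending on $\xi$ or $\alpha$, such that \eqref{bsde} has exactly
one admissible solution whenever $\E[\exp(e^{c_0\zeta})]<\infty$.
\end{thm}

The last two theorems show that \eqref{test} is optimal, and that the doubly exponential moment
is optimal up to the value of $c_0$. Both use deterministic generators that depend only on $z$.

\begin{thm}\label{thm:cex1}
Let $n=2$, $d=3$, $\chi(x)=x|x|^\delta$, and
\begin{equation}\label{gex}
g^1(z)=\tfrac12|z^1|^2+\chi(z^2_1),\qquad g^2(z)=\tfrac12|z^2|^2+\chi(z^1_2),
\end{equation}
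so that {\rm(S)} and {\rm(C)} hold. Let $\ell\ge0$ be any nondecreasing function with
$\int_1^\infty\ell(x)x^{-1-r}\dd x<\infty$. Then there is a $\xi$, with all exponential moments
and with $\PP(|\xi|>x)\le e^{-\ell(x)}$ for large $x$, for which \eqref{bsde} has two different
solutions in $\mathcal E\times\mathcal M$.
\end{thm}

\begin{thm}\label{thm:cex2}
Let $n=1$, $d=2$ and $g(z)=\frac12(z_1^2-z_2^2)$.
\begin{itemize}
\item[(i)] There is a $\xi$ with $\E[\exp(e^{c|\xi|})]<\infty$ for all $c<1$ for which
\eqref{bsde} has a continuum of solutions in $\mathcal E\times\mathcal M$.
\item[(ii)] If $\E[\exp(e^{c|\xi|})]<\infty$ for some $c>1$, then \eqref{bsde} has exactly one
solution in $\mathcal E\times\mathcal M$.
\end{itemize}
\end{thm}

\begin{rmk}
We do not settle the endpoint $\mu=\gamma$ in Theorem \ref{thm:u1}, or the best $c_0$ for a
general generator in Theorem \ref{thm:u3}. Our theorems do not contain all the uniqueness
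statements of \cite{FHT26}, which allow a more general growth in $y$, nor the interacting
components of linear growth in its Theorem 2.7.
\end{rmk}

\section{A priori and stability estimates}

\begin{lem}\label{lem:apriori}
Under {\rm(A3)}, if $(Y,Z)$ solves the equation on a stochastic interval, then
$\exp(\gamma(e^{\beta t}N(Y_t)+A_t))$ is a local submartingale on that interval.
\end{lem}

\begin{proof}
Apply Tanaka's formula inductively to the maximum of the processes $a_k\cdot Y$. It gives
${\rm d}N(Y)\ge a\cdot{\rm d}Y$, where $a_t$ is a progressively measurable choice among the
vectors attaining the maximum. By (A3),
\[
{\rm d}\big(e^{\beta t}N(Y_t)+A_t\big)\ge
e^{\beta t}\big(-\tfrac\gamma2|a^\top Z|^2\dd t+a^\top Z\dd B\big).
\]
Since $e^{2\beta t}\ge e^{\beta t}$, It\^o's formula gives the claim.
\end{proof}

\begin{lem}\label{lem:strict}
Suppose that the first inequality in \eqref{strict} always holds, and that the second holds when
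$\eps_iy^i\ge0$. Then {\rm(A3)} holds for suitable $a_k,\beta,\gamma$, with $C(1+\alpha)$ in
place of $\alpha$.
\end{lem}

\begin{proof}
Changing the signs of some components, we may assume $\eps_i=1$. Young's inequality gives
\begin{equation}\label{sum}
\sum_ig^i(y,z)\ge\frac{\bar\gamma}2|z|^2-n\alpha_t-C(1+|y|).
\end{equation}
Let $a_0=-(1,\dots,1)$ and $a_i=e_i+\eps a_0$, where $0<\eps<1/n$ and
$\eps\le\bar\gamma/(8Ln)$. These vectors span $\R^n$ and $\sum_{i\ge1}a_i+(1-n\eps)a_0=0$. Hence
$|y|\le CN(y)$. For $a_0$ the required inequality follows from \eqref{sum}.

Suppose $a_i\cdot y=N(y)$ with $i\ge1$. Then $y^i=\max_jy^j$. If this number were negative, we
would have $a_i\cdot y<\eps a_0\cdot y<a_0\cdot y$. So $y^i\ge0$. Using
$|z^i|^2\le2|a_i^\top z|^2+2n\eps^2|z|^2$ and \eqref{sum}, we obtain
\[
a_i\cdot g\le C(1+\alpha_t+|y|)+2L|a_i^\top z|^2+L|z|^{1+\delta}-\frac{\eps\bar\gamma}4|z|^2 .
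\]
The sum of the last two terms is bounded above.
\end{proof}

\begin{lem}\label{lem:energy}
Under {\rm(A1)}, for any solution the process $\psi_0(Y):=\sum_i\cosh(4LY^i)$ satisfies
\begin{equation}\label{cosh}
\LL\psi_0(Y)\ge|Z|^2-Ce^{C|Y|}(1+\alpha+\phi(|Y|)).
\end{equation}
If $Y$ and $\int_0^T\alpha\dd t$ are bounded, then $Z\in{\rm BMO}$. If $Y\in\mathcal E$,
$\int_0^T\alpha\dd t$ has all exponential moments, and $\phi$ grows at most exponentially, then
$Z\in\mathcal M$.
\end{lem}

\begin{proof}
By (A1), the drift of $\cosh(4LY^i)$ is at least
$4L^2|Z^i|^2-4Le^{4L|Y|}(\alpha+\phi(|Y|)+L|Z|^{1+\delta})$. Summation and Young's inequality
give \eqref{cosh}, and the BMO bound follows by conditional expectation. For the last claim,
let $I=\int_0^\tau|Z|^2\dd t$, where $\tau$ is a stopping time that makes $I$ bounded. We have
$|\DD\psi_0(Y)|\le Ce^{C|Y|}|Z|$. So \eqref{cosh} and the BDG and H\"older inequalities give
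$\|I\|_q\le C_q(1+\|I\|_q^{1/2})$ for each $q\ge1$, with $C_q$ independent of $\tau$.
\end{proof}

For two solutions $(Y,Z)$ and $(\tY,\tZ)$ we use the notation
\[
U=Y-\tY,\qquad V=Z-\tZ,\qquad \hat g=g(Y,Z)-g(\tY,\tZ),\qquad \ZZ=1+|Z|+|\tZ| .
\]
The main point of the next estimate is the dependence of $p$ on the size of the solutions.

\begin{pro}\label{pro:stab}
Let $\sigma\le\tau$ be stopping times with $\tau-\sigma\le\Delta$, and let $M\ge1$. Consider two
solutions on $[\sigma,\tau]$ with $|Y|,|\tY|\le M$, and suppose
$\int_\sigma^\tau\alpha\dd t\le M$. Then
\begin{equation}\label{stab}
|U_\sigma|^p\le C^p\exp(Cp^r\Delta)\,\E_\sigma|U_\tau|^p
\end{equation}
in each of the following cases.
\begin{itemize}
\item[(i)] {\rm(A1)} and {\rm(A2)} hold, and $p$, $C$ depend on $M$ and $\phi$.
\item[(ii)] The hypotheses on $g$ in Theorem \ref{thm:u3} hold, and $p=e^{C_0M}$.
\item[(iii)] {\rm(S)} and {\rm(C)} hold, and $p=C_0M$.
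\end{itemize}
In {\rm(ii)} and {\rm(iii)} the constants $C$ and $C_0$ do not depend on $M$.
\end{pro}

\begin{proof}
In case (i) we let all constants depend on $M$ and $\phi$, and assume $L\ge\phi(M)$. Under (S) we
assume $\eps_i=1$. We always take $p\ge M\vee3$.

For each index $l=(i,\pm)$ we shall choose an It\^o process $w_l$ with $|w_l|\le p$, and set
$G_l=((\pm U^i)^+)^pe^{w_l}$. On $\{G_l>0\}$ put $v=V^i/U^i$ and $s_l=pv+\DD w_l$. There
${\rm d}G_l=G_l(\Theta_l\dd t+s_l\dd B)$, where
\begin{equation}\label{theta}
\Theta_l=\frac12|s_l|^2-\frac p2|v|^2-p\frac{\hat g^i}{U^i}+\LL w_l .
\end{equation}
Under (A2), with $\mathcal R:=\ZZ|U|+\ZZ^\delta|V|$, the weights will satisfy
\begin{equation}\label{W}
\Theta_l\ge\frac14|s_l|^2+c\ZZ^2-Cp^2-Cp\frac{\mathcal R}{|U^i|}.
\end{equation}
Under (D) and \eqref{diaglip} they will satisfy
\begin{equation}\label{WD}
\Theta_l\ge-Cp^2-Cp\frac{|U|}{|U^i|}.
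\end{equation}

\emph{Step 1: either inequality implies \eqref{stab}.}
Let $\Lambda=\sum_lG_l$ and $J=\Lambda^{\theta}|U|^2$, where $\theta=1-2/p$. As functions of
$(U,(w_l))$, both are $C^2$ off $\{U=0\}$ and positively homogeneous of degree $p>2$ in $U$. So
they are $C^2$ everywhere, and their drifts vanish on $\{U=0\}$. On $\{U\ne0\}$ we have
\[
\varrho:=|U|\Lambda^{-1/p}\in[e^{-1},e\sqrt n],\qquad J=\varrho^2\Lambda,\qquad
\frac{G_l}{|U^i|}\le e\Lambda^{1-1/p}\le\frac{C\Lambda}{|U|}.
\]
Under \eqref{WD} it follows that $\LL\Lambda\ge-Cp^2\Lambda$, and we put $H=\Lambda$.

Under \eqref{W}, write ${\rm d}\Lambda=\Lambda(\Theta\dd t+s\dd B)$ and $\nu=|V|/|U|$. The vector
$s$ is a convex combination of the $s_l$, so
\[
\Theta\ge\tfrac14|s|^2+c\ZZ^2-Cp^2-Cp(\ZZ+\ZZ^\delta\nu).
\]
By (A2), $|\hat g|\le C\ZZ(|U|+|V|)$. It\^o's formula therefore gives
\[
\frac{\LL J}{J}\ge\theta\Theta-|s|^2+\nu^2-C\ZZ(1+\nu)-2|s|\nu
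\ge\theta\Theta+\tfrac12\nu^2-C(|s|^2+\ZZ^2).
\]
Put $H=\Lambda+\eps J$, where $\eps>0$ is a small constant with $\eps\varrho^2\le1$. Then
\[
\frac{\LL H}{\Lambda}\ge c(\ZZ^2+\nu^2)-Cp^2-Cp(\ZZ+\ZZ^\delta\nu)\ge-Cp^r .
\]
The last step uses Young's inequality, in particular the bound
$p^2\ZZ^{2\delta}\le\eta\ZZ^2+C_\eta p^{2/(1-\delta)}$ for any $\eta>0$.

In both situations $\Lambda\le H\le2\Lambda$, and $e^{Cp^r(t-\sigma)}H_t$ is a bounded local
submartingale on $[\sigma,\tau]$. This proves \eqref{stab}.

\emph{Step 2: weights in cases {\rm(i)} and {\rm(ii)}.}
Fix $i$. We claim that there are processes $X\ge0$ and $\psi$ such that
\begin{gather}
0\le\psi\le C_1M,\qquad \LL\psi+C_1|\DD\psi|^2\ge X^2-C_1M,\label{psi}\\
{\rm sgn}(U^i)\hat g^i\le L(X+|V^i|)|V^i|+L\mathcal R',\notag
\end{gather}
where $(X,\mathcal R')=(\ZZ,\mathcal R)$ under (A2), and $(X,\mathcal R')=(1+2|Z^i|,|U|)$ under
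(D). The second line is immediate from the hypotheses. For the first line we choose $\psi$ as
follows.
\begin{itemize}
\item In case (i), $\psi=C(\psi_0(Y)+\psi_0(\tY))+C'\int_\sigma^t\alpha\dd s$, by \eqref{cosh}.
\item Under (D), $\psi=M+Y^i+\int_\sigma^t\alpha\dd s$.
\item Under (S), $\psi=C\big(2nM-\sum_j(Y^j+\tY^j)+2n\int_\sigma^t\alpha\dd s\big)$. By
\eqref{sum}, this process satisfies
\begin{equation}\label{psiS}
0\le\psi\le CM,\qquad\LL\psi\ge\ZZ^2-CM,\qquad|\DD\psi|\le C\ZZ .
\end{equation}
\end{itemize}
Take $w_l=w=e^{\kappa\psi}$ and $p=e^{C_0M}\ge8(1+4LM)e^{\kappa C_1M}$, with $\kappa$ chosen
below. Then $\DD w=\kappa w\DD\psi$ and $\LL w=\kappa w(\LL\psi+\frac\kappa2|\DD\psi|^2)$. Since
$p|v|\le|s_l|+|\DD w|$, we have
\begin{align*}
(\tfrac12+2LM)p|v|^2&\le\tfrac18|s_l|^2+\tfrac18\kappa^2w|\DD\psi|^2,\\
LXp|v|&\le\tfrac18|s_l|^2+2L^2X^2+\tfrac12\kappa w(X^2+L^2|\DD\psi|^2).
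\end{align*}
Insert these bounds in \eqref{theta} and use $|U^i|\le2M$. We get
\[
\Theta_l\ge\tfrac14|s_l|^2-2L^2X^2
+\kappa w\Big(\LL\psi+\big(\tfrac{3\kappa}8-\tfrac{L^2}2\big)|\DD\psi|^2-\tfrac12X^2\Big)
-Lp\frac{\mathcal R'}{|U^i|}.
\]
Choose $\kappa$ with $3\kappa/8-L^2/2\ge C_1$ and $\kappa/2\ge2L^2+1$. Since $1\le w\le p$ and
$M\le p$, \eqref{psi} gives \eqref{W} or \eqref{WD}.

\emph{Step 3: weights in case {\rm(iii)}.}
We treat $l=(i,+)$; for $l=(i,-)$, exchange the two solutions. Let $\psi$ be as in \eqref{psiS},
and put
\[
w_l=\kappa\Big(Y^i+\int_\sigma^t\alpha\dd s\Big)+\eps\psi,\qquad
f(u)=(g^i-h^i)(Y,Z(u;i)).
\]
The function $f$ is convex. By (S) and (C),
\begin{gather*}
f(u)\le\alpha+C(M+\ZZ^{1+\delta})+C_2|u|^2,\qquad
|f(Z^i)-g^i(Y,Z)|\le C(M+\ZZ^{1+\delta}),\\
\hat g^i\le f(Z^i)-f(Z^i-V^i)+C\mathcal R .
\end{gather*}
Convexity gives $f(Z^i)-f(Z^i-V^i)\le(f(Z^i+aV^i)-f(Z^i))/a$ for every $a>0$. We take
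$a=p/(\kappa U^i)$, so that $Z^i+aV^i=(s_l-\eps\DD\psi)/\kappa$. Since
$\LL w_l=\kappa(\alpha-g^i(Y,Z))+\eps\LL\psi$, this yields
\[
-p\frac{\hat g^i}{U^i}+\LL w_l\ge-\frac{C_2}\kappa|s_l-\eps\DD\psi|^2
-C\kappa(M+\ZZ^{1+\delta})+\eps(\ZZ^2-CM)-Cp\frac{\mathcal R}{U^i}.
\]
Take $\kappa=16C_2$, and then $\eps$ so small that $\eps|\DD\psi|^2\le2\ZZ^2$. The first term on
the right is then at least $-\frac18|s_l|^2-\frac\eps4\ZZ^2$. Also
$C\kappa\ZZ^{1+\delta}\le\frac\eps4\ZZ^2+C$. Finally, let $p=C_0M$ with $C_0$ large. Then
$|w_l|\le p$ and
\[
\frac p2|v|^2\le\frac1p(|s_l|^2+|\DD w_l|^2)\le\frac18|s_l|^2+\frac\eps4\ZZ^2 .
\]
Now \eqref{theta} gives \eqref{W}.
\end{proof}

\section{Existence with one exponential moment: proof of Theorem \ref{thm:ex}}

Let $\G$ be a $\sigma$-field. Call $K\subset L^\infty(\G;\R^n)$ \emph{$\G$-stable} if it is
nonempty, bounded, closed in $L^\infty$, and closed under pasting. The last condition means that
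$\sum_j\one_{D_j}\eta_j\in K$ for every countable partition $(D_j)\subset\G$ and all
$\eta_j\in K$. Call a map $F$ \emph{$\G$-local} if, for $D\in\G$, the equality $\eta=\eta'$ on
$D$ implies $F(\eta)=F(\eta')$ on $D$.

\begin{lem}\label{lem:ML}
Let $\G_0\subset\G_1\subset\cdots$ be $\sigma$-fields, let $E_k$ be $\G_k$-stable, and let
$F_k:E_{k+1}\to E_k$ be $\G_k$-local and continuous in $L^\infty$. Then there are
$\eta_k\in E_k$ with $\eta_k=F_k(\eta_{k+1})$ for all $k\ge0$.
\end{lem}

\begin{proof}
\emph{Step 1: the intersection of $\G$-stable sets $K^1\supset K^2\supset\cdots$ is
$\G$-stable.} Only nonemptiness needs a proof. Pick $\theta_m\in K^m$. A bounded sequence of
$\G$-measurable vectors has a $\G$-measurable random subsequence that converges a.s.\ \cite{KS}.
Let $\theta$ be its limit. Given $m$ and $\eps>0$, let $\nu$ be the first $j\ge m$ with
$|\theta_j-\theta|\le\eps$. Then $\theta_\nu\in K^m$ by pasting, and
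$\|\theta_\nu-\theta\|_\infty\le\eps$. Hence $\theta\in K^m$ for every $m$.

\emph{Step 2: a strictly monotone functional.} Let $(x_j)$ be dense in $\R^n$. For a $\G$-stable
set $K$ put
\[
d_K(x)=\operatorname*{ess\,inf}_{\eta\in K}|\eta-x|,\qquad
I(K)=\sum_j2^{-j}\,\E[\arctan d_K(x_j)] .
\]
If $K'\subset K$ are $\G$-stable, then $I(K')\ge I(K)$. We claim that equality forces $K'=K$.
Indeed, equality gives $d_{K'}(x_j)=d_K(x_j)$ for all $j$. An essential infimum is the infimum of
a countable subfamily. So by pasting there are $\theta_j\in K'$ with
$|\theta_j-x_j|\le d_K(x_j)+\eps$. Given $\eta\in K$, let $\nu$ be the first $j$ with
$|\eta-x_j|\le\eps$. Then $\theta_\nu\in K'$ and $\|\theta_\nu-\eta\|_\infty\le3\eps$. Hence
$\eta\in K'$.

\emph{Step 3: a minimal invariant family.} Call $\mathbf K=(K_k)$ invariant if each
$K_k\subset E_k$ is $\G_k$-stable and $F_k(K_{k+1})\subset K_k$. Put
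$I(\mathbf K)=\sum_k2^{-k}I(K_k)$; this functional is bounded. Starting from
$\mathbf K^1=(E_k)$, choose invariant families $\mathbf K^{m+1}\subset\mathbf K^m$ with
\[
I(\mathbf K^{m+1})\ge\sup\{I(\mathbf K'):\mathbf K'\subset\mathbf K^m\text{ invariant}\}-1/m .
\]
By Step 1, $\mathbf K=\bigcap_m\mathbf K^m$ is invariant. Every invariant
$\mathbf K'\subset\mathbf K$ satisfies $I(\mathbf K')\le I(\mathbf K)$, and so equals $\mathbf K$
by Step 2.

Let $K_k'$ be the $L^\infty$-closure of $F_k(K_{k+1})$. By locality, $F_k(K_{k+1})$ is closed
under pasting along $\G_k$, and hence so is $K_k'$. Also
$F_k(K_{k+1}')\subset F_k(K_{k+1})\subset K_k'\subset K_k$. So $\mathbf K'$ is invariant, and
$\mathbf K'=\mathbf K$. Thus $F_k(K_{k+1})$ is dense in $K_k$ for every $k$.

\emph{Step 4: the Mittag-Leffler argument.} Write $F_{j,k}=F_j\circ\cdots\circ F_{k-1}$, with
$F_{k,k}$ the identity. By density and continuity, we can choose $\theta_k\in K_k$ inductively so
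that
\[
\|F_{j,k}(F_k(\theta_{k+1}))-F_{j,k}(\theta_k)\|_\infty\le2^{-k}\qquad\text{for all }j\le k .
\]
The limits $\eta_j=\lim_kF_{j,k}(\theta_k)$ exist in $K_j$, and $\eta_j=F_j(\eta_{j+1})$.
\end{proof}

The maps $F_k$ will be given by the next lemma. Its proof uses the local existence theorem
\cite[Theorem 2.1]{FHT23}, in the following form. Under (A1) and (A2), if $\|\xi\|_\infty\le C_1$
and $\|\int_0^T\alpha\dd t\|_\infty\le C_2$, then \eqref{bsde} has a bounded solution on
$[T-\eps,T]$, where $\eps>0$ depends only on $C_1$, $C_2$, $\phi$ and the constants in the
assumptions. (The normalization $\phi(0)=0$ made there plays no role; compare
\cite[Remark 2.2(iii)]{FHT25}.)

\begin{lem}\label{lem:bdd}
Let $g$ be as in Theorem \ref{thm:ex}. Let $\sigma\le\tau$ be stopping times with $A_\tau$
bounded, and let $E\subset L^\infty(\F_\tau;\R^n)$ be bounded. To each $\eta\in E$ one can assign
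a bounded solution $Y^\eta$ on $[\sigma,\tau]$ with $Y^\eta_\tau=\eta$, in such a way that
$\eta\mapsto Y^\eta_\sigma$ is $\F_\sigma$-local and Lipschitz in $L^\infty$.
\end{lem}

\begin{proof}
Multiply $g$ and $\alpha$ by $\one_{(\sigma,\tau]}$, which preserves the assumptions, and work on
$[0,T]$ with terminal value $\eta$. A bounded solution is then constant after $\tau$. By Lemma
\ref{lem:apriori}, there is an $M$ such that $|Y|\le M$ for every bounded solution on any interval
$[t_0,T]$ with $\eta\in E$.

\emph{Case {\rm(A2)}.} The local theorem can be applied repeatedly with the same $\eps$, because
of the bound $M$. This gives a solution on $[0,T]$. Proposition \ref{pro:stab}(i) gives both the
Lipschitz property and locality.

\emph{Case {\rm(A2$'$)}.} Replace $g(y,z)$ by $g(\pi(y),z)$, where $\pi$ truncates each coordinate
at $\pm M$. This preserves (A2$'$) and (A3). So bounded solutions of the new equation obey the same
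bound, and they solve the old equation.

For a bounded continuous adapted process $P$, let $\Gamma^i(P,\eta)$ be the maximal solution given
by Lemma \ref{lem:max} for the terminal value $\eta^i$ and the generator
$(x,u)\mapsto g^i(P_t(x;i),u)$. Given another pair $(P',\eta')$, put
$e(t)=\|\sup_{s\ge t}|P_s-P_s'|\|_\infty$, and let $\rho$ solve
\[
\rho(t)=\|\eta-\eta'\|_\infty+L\int_t^T(\rho(s)+e(s))\dd s .
\]
By (A2$'$), $\Gamma^i(P',\eta')-\rho$ is a subsolution of the equation for $\Gamma^i(P,\eta)$. By
maximality, symmetry and Gronwall's inequality,
\[
|\Gamma_t(P,\eta)-\Gamma_t(P',\eta')|\le C\|\eta-\eta'\|_\infty+C\int_t^Te(s)\dd s .
\]
So the Picard iteration started at $0$ converges uniformly to a fixed point $Y^\eta$ of
$\Gamma(\cdot,\eta)$, and $Y^\eta$ is Lipschitz in $\eta$.

For locality, let $D\in\F_\sigma$. Suppose that $\eta=\eta'$ on $D$, and that $P=P'$ on $D$ after
time $\sigma$. On $[\sigma,T]$ consider $\one_D\Gamma^i(P',\eta')+\one_{D^c}\Gamma^i(P,\eta)$, and
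extend it to $[0,\sigma]$ by conditional expectation. This is a bounded solution for the data
$(P,\eta)$, so it is at most $\Gamma^i(P,\eta)$. By symmetry, the two maximal solutions agree on
$D$ after $\sigma$. By induction the same holds for all Picard iterates, and hence for their
limits.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
The process $R$ is continuous, $R\ge A$, and $R_T=\zeta$. For $x\ge R_0$ put
\begin{equation}\label{taux}
\tau_x=\inf\{t:R_t\ge x\}\wedge T .
\end{equation}
Let $\sigma_k=\tau_{R_0+k}$. Then $\sigma_0=0$, and a.s.\ $\sigma_k=T$ for all large $k$. Define
\[
E_k=\big\{\eta\in L^\infty(\F_{\sigma_k};\R^n):\
e^{\beta\sigma_k}N(\eta)+A_{\sigma_k}\le R_{\sigma_k},\ \ \eta=\xi\text{ on }\{\sigma_k=T\}\big\}.
\]
This set contains $\xi\one_{\{\sigma_k=T\}}$ and is $\F_{\sigma_k}$-stable. For $\eta\in E_{k+1}$,
let $Y^\eta$ be the solution on $[\sigma_k,\sigma_{k+1}]$ given by Lemma \ref{lem:bdd}, and put
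$F_k(\eta)=Y^\eta_{\sigma_k}$. Since $e^{\gamma R}$ is a martingale, Lemma \ref{lem:apriori} shows
that $Y^\eta$ satisfies \eqref{bound} on $[\sigma_k,\sigma_{k+1}]$. Hence $F_k$ maps $E_{k+1}$ into
$E_k$.

Lemma \ref{lem:ML} gives a sequence with $\eta_k=F_k(\eta_{k+1})$. The solutions $Y^{\eta_{k+1}}$
therefore match at the endpoints of their intervals. On almost every path only finitely many of
these intervals are nontrivial. So their concatenation solves \eqref{bsde} and satisfies
\eqref{bound}.

If $\zeta$ has all exponential moments, then \eqref{bound} and Doob's inequality give
$Y\in\mathcal E$. Conversely, $Y\in\mathcal E$ implies the class (D) property. The claim on $Z$ is
in Lemma \ref{lem:energy}.
\end{proof}

\section{Uniqueness: proof of Theorems \ref{thm:u1}--\ref{thm:u3}}

Existence follows from Theorem \ref{thm:ex} in each case. Let $(Y,Z)$ and $(\tY,\tZ)$ be
admissible solutions. It suffices to prove $U=0$.

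\subsection{Proof of Theorem \ref{thm:u1}}

Changing signs, we may assume that every $g^i$ is convex in $z^i$. Constants may now depend on
$\mu$. Put $\bar R_t=1+\frac1\mu\ln\E_t[e^{\mu\zeta}]$. Then $\bar R\ge1+R$, the process
$e^{\mu\bar R}$ is a martingale, and $\sup_t\bar R_t$ has an exponential moment by Doob's
inequality.

Fix $i$, and let $b$ be a progressively measurable subgradient of $u\mapsto g^i(Y,u)$ at $Z^i$.
The subgradient inequality at the point $b/\gamma$ gives
\begin{equation}\label{dual}
b\cdot Z^i-g^i(Y,Z^i)\ge\frac{|b|^2}{2\gamma}-\alpha-\beta|Y|_\infty .
\end{equation}
In particular $\int_0^T|b|^2\dd t<\infty$ a.s. Let $D$ be the stochastic exponential of
$\int b\dd B$. Choose stopping times $\sigma_k$, increasing and a.s.\ equal to $T$ for large $k$, up
to which $\bar R$ and $\int(|b|^2+|Z|^2+|\tZ|^2)\dd t$ are bounded. Put $Q_k=D_{\sigma_k}\PP$.

Fix $t$, and let $\sigma=t\wedge\sigma_k$. The conditional relative entropy of $Q_k$ is
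$\mathsf h=\frac12\E^{Q_k}_\sigma\int_\sigma^{\sigma_k}|b|^2\dd s$. For stopping times
$\tau\in[\sigma,\sigma_k]$, the entropy inequality gives
\begin{equation}\label{ent}
\E^{Q_k}_\sigma[\bar R_\tau]\le\bar R_\sigma+\mathsf h/\mu .
\end{equation}
By \eqref{bound}, $|Y_s|_\infty\le e^{-\beta s}(\bar R_s-A_s)$. Also
${\rm d}(e^{-\beta s}A_s)=(\alpha_s-\beta e^{-\beta s}A_s)\dd s$. So \eqref{dual} and \eqref{ent}
yield
\begin{align*}
\frac{\mathsf h}\gamma
&\le\E^{Q_k}_\sigma\Big[Y^i_{\sigma_k}+\int_\sigma^{\sigma_k}(\alpha+\beta|Y|_\infty)\dd s\Big]
-Y^i_\sigma\\
&\le\E^{Q_k}_\sigma\Big[e^{-\beta T}\bar R_{\sigma_k}
+\int_\sigma^T\beta e^{-\beta s}\bar R_{s\wedge\sigma_k}\dd s\Big]+\bar R_\sigma
\le2\bar R_\sigma+\frac{\mathsf h}\mu .
\end{align*}
Since $\mu>\gamma$, we get $\mathsf h\le C\bar R_\sigma$.

With $t=0$, this shows that $D$ is a martingale and $\E[D_T\ln^+D_T]<\infty$. So $Q=D_T\PP$ is a
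probability equivalent to $\PP$, and $\sup_t\bar R_t\in L^1(Q)$ by Young's inequality. Letting
$k\to\infty$ in \eqref{ent} gives $\E^Q_t[\bar R_s]\le C\bar R_t$ for $t\le s$.

On $\{U^i>0\}$ we have $\hat g^i\le b\cdot V^i+L|U|$. Also $|U|_\infty\le2\bar R$. Put
$u(t)=\|\sup_{s\ge t}|U_s|_\infty/\bar R_s\|_\infty\le2$. Tanaka's formula under $Q$ and dominated
convergence give
\[
(U^i_t)^+\le L\,\E^Q_t\int_t^T|U_s|\dd s\le C\bar R_t\int_t^Tu(s)\dd s .
\]
The same bound holds for $(U^i_t)^-$, by exchanging the two solutions. Hence
$u(t)\le C\int_t^Tu(s)\dd s$, and $u=0$. \qed

\subsection{Proof of Theorem \ref{thm:u2}}

Let $\tau_x$ be as in \eqref{taux}, with $x$ large. By \eqref{bound}, Proposition \ref{pro:stab}
applies on subintervals of $[0,\tau_x]$ with $M=Cx$. We have
$e^{\gamma R_t}\le e^{\gamma(x-1)}+\E_t[e^{\gamma\zeta}\one_{\{\zeta>x-1\}}]$. So the inequalities
of Doob and H\"older give, for large $x$,
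\begin{equation}\label{tail}
\PP(\tau_x<T)\le\E[e^{\gamma\zeta}\one_{\{\zeta>x-1\}}]
\le\E[e^{\mu\zeta}]^{\gamma/\mu}\,\PP(\zeta>x-1)^{1-\gamma/\mu}.
\end{equation}
If $\zeta$ is bounded, then $\tau_x=T$ for large $x$ and \eqref{stab} gives $U=0$. So assume that
$\ell_k:=-\ln\PP(\zeta>2^k-1)$ is finite for all $k\ge1$. Constants may now depend on $\mu$ and on
the law of $\zeta$. By \eqref{test}, $\sum_k\ell_k2^{-rk}=\infty$.

Let $\mathcal K$ be the set of those $k$ for which $\ell_k2^{-3k/2}=\max_{j\le k}\ell_j2^{-3j/2}$.
Compare each index with the last element of $\mathcal K$ that does not exceed it, and sum a
geometric series with ratio $2^{3/2-r}<1$. This shows that
$\sum_{k\in\mathcal K}\ell_k2^{-rk}=\infty$. With $b_k=\ell_k2^{-k}$, all large $k\in\mathcal K$
satisfy
\begin{equation}\label{rec}
\sum_{j\le k}b_j\le4b_k,\qquad b_k\ge c\,2^{k/2}.
\end{equation}

Fix $t_0<T$ and a small $\eta>0$. Let $k_1<k_2<\cdots$ list the elements of $\mathcal K$ from some
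large $k_1$ on, and put
\[
t_j=(t_{j-1}+\eta\,\ell_{k_j}2^{-rk_j})\wedge T .
\]
Then $t_J=T$ for some finite $J$. Let $\sigma_j=\tau_{2^{k_j}}$, let $p_j=C2^{k_j}$ be the exponent
of Proposition \ref{pro:stab}(iii) at this level, and put
\[
u_j=\|U_{t_{j-1}}\one_{\{\sigma_j>t_{j-1}\}}\|_{p_j},\qquad\text{so that }u_{J+1}=0 .
\]
Since $U_T=0$, \eqref{tail} gives
\[
\|U_{t_j\wedge\sigma_j}\|_{p_j}\le u_{j+1}+C2^{k_j}\PP(\sigma_j<T)^{1/p_j}
\le u_{j+1}+C2^{k_j}e^{-cb_{k_j}} .
\]
Apply \eqref{stab} on $[t_{j-1}\wedge\sigma_j,t_j\wedge\sigma_j]$. As
$p_j^{r-1}(t_j-t_{j-1})\le C\eta b_{k_j}$, we obtain
\[
u_j\le Ce^{C\eta b_{k_j}}\big(u_{j+1}+2^{k_j}e^{-cb_{k_j}}\big),
\]
with $C\ge1$ and $c$ independent of $\eta$ and $k_1$. Choose $\eta=c/(8C)$ and iterate. By
\eqref{rec} and $j\le k_j$,
\[
u_1\le\sum_{j\le J}C^j2^{k_j}e^{-cb_{k_j}/2}\le\sum_{k\ge k_1}(2C)^k\exp(-c'2^{k/2}).
\]
The right side tends to $0$ as $k_1\to\infty$. Since
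$\E[|U_{t_0}|\one_{\{\sigma_1>t_0\}}]\le u_1$, we conclude that $U_{t_0}=0$. \qed

\subsection{Proof of Theorem \ref{thm:u3}}

Apply Proposition \ref{pro:stab}(ii) on $[t\wedge\tau_x,\tau_x]$, with $p=e^{C_3x}$ for a suitable
constant $C_3$. By \eqref{tail} with $\mu=2\gamma$ and Markov's inequality,
\[
\|U_{t\wedge\tau_x}\|_p\le Cx\,e^{Cp^{r-1}}\PP(\tau_x<T)^{1/p}
\le C_\zeta\,x\exp\Big(Cp^{r-1}-\frac{e^{c_0(x-1)}}{2p}\Big).
\]
If $c_0>rC_3$, the right side tends to $0$ as $x\to\infty$. Hence $U_t=0$. \qed

\section{Non-uniqueness: proof of Theorems \ref{thm:cex1} and \ref{thm:cex2}}

\subsection{Proof of Theorem \ref{thm:cex1}}

We construct two solutions forward in time, in stages. At each stage they merge with probability
close to $1$. A merging step has to raise the component in which they differ. The coupling is used
beforehand to move the difference to the other component, which has been placed at a low level.

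Put $L_0=1024$. Let $5L_0\le M_1\le M_2\le\cdots$ satisfy $M_{k+1}\le2M_k$, and put
$\Delta_k=L_0^rM_k^{1-r}$. Assume $2\sum_k\Delta_k\le T$. Stage $k$ occupies the interval
$[t_k,t_{k+1}]$, where $t_1=0$ and $t_{k+1}=t_k+2\Delta_k$. It is run on an event
$\Omega_k\in\F_{t_k}$, with $\Omega_1=\Omega$. On $\Omega_k$, at time $t_k$,
\begin{equation}\label{state}
\{e^{Y^i},e^{\tY^i}\}=\{1,2\},\qquad Y^j=\tY^j=-M_k,
\end{equation}
where $(i,j)=(1,2)$ for odd $k$ and $(i,j)=(2,1)$ for even $k$.

The generator \eqref{gex} is invariant under exchanging both the two components and $B^1,B^2$. We
may also exchange the two solutions on an $\F_{t_k}$-measurable event. So it suffices to describe a
stage with $(i,j)=(1,2)$, $e^{Y^1}=1$ and $e^{\tY^1}=2$. We measure time from $t_k$, and write
$M=M_k$, $\Delta=\Delta_k$ and $K=(M/L_0)^{1/(1-\delta)}$. Then
\[
K^2\Delta=M,\qquad K^{1+\delta}\Delta=L_0 .
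\]

\emph{First half of the stage.} Let
\[
{\rm d}X=-K^2\tan X\dd t+K\dd B^1,\quad X_0=0,\qquad m_t=\frac{e^{-K^2t/2}}{\cos X_t}.
\]
Let $\sigma$ be the first time at which $m=2$, or $\int_0^tK^2\tan^2X\dd s=4M$, or $t=\Delta$. Up to
$\sigma$ we have $\cos X\ge e^{-M/2}/2$. So $X$ is well defined there and stays in
$(-\pi/2,\pi/2)$. We stop all processes at $\sigma$. It\^o's formula gives
\[
{\rm d}m=mK\tan X\dd B^1,\qquad{\rm d}(mX)=mK(1+X\tan X)\dd B^1 .
\]
Thus $\PP(m_\sigma=2)\le1/2$. Since $m\ge e^{-M/2}$, we also have
$\E\int_0^\sigma K^2\tan^2X\dd t=-2\E\ln m_\sigma\le M$. Hence $\PP(\sigma=\Delta)\ge1/4$. The drift
of $\sin^2X$ is $K^2(1-4\sin^2X)$, so
\begin{equation}\label{occ}
\E\int_0^\sigma\sin^2X\dd t\ge\tfrac14(\E\sigma-K^{-2})\ge\Delta/32 .
\end{equation}
For $u\in[0,1/8]$, so that $|uX|<1/5$, define
\[
Y^2=-M+\ln m,\qquad\tY^2=Y^2+\ln(1+uX).
\]
Both $e^{Y^2}$ and $e^{\tY^2}$ are martingales driven by $B^1$. Before $\sigma$,
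\[
Z^2_1=K\tan X,\qquad\tZ^2_1=K\tan X+\frac{Ku}{1+uX}.
\]
Put $G_t=\int_0^{t\wedge\sigma}(\chi(\tZ^2_1)-\chi(Z^2_1))\dd s$, and define
\[
Y^1_t=-\int_0^{t\wedge\sigma}\chi(Z^2_1)\dd s,\qquad
\tY^1_t=Y^1_t+\ln\E_t[e^{G_\sigma-G_t}].
\]
The definition of $\sigma$ gives $|Y^1|\le5L_0$ and $0\le G\le15L_0$. These processes depend only
on the increments of $B^1$, so $Z^1_2=\tZ^1_2=0$. Hence both pairs solve the system \eqref{gex} on
$[0,\Delta]$, and $Y^1_\Delta=\tY^1_\Delta$.

It remains to match the initial value $\tY^1_0=\ln\E[e^{G_\sigma}]$ with $\ln2$. For $b\ge0$ we have
$\chi(a+b)-\chi(a)\ge\frac12b|a|^\delta$. Also $|\tan X|^\delta\ge\sin^2X$. So \eqref{occ} gives
\[
\E[G_\sigma]\ge\frac u4K^{1+\delta}\frac\Delta{32}=8u .
\]
The number $\ln\E[e^{G_\sigma}]$ is continuous in $u$, vanishes at $u=0$, and is at least $1$ at
$u=1/8$. We choose $u$ so that it equals $\ln2$.

\emph{Second half of the stage.} At time $\Delta$ put
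\[
q=|e^{\tY^2}-e^{Y^2}|,\qquad\underline m=\min(e^{Y^2},e^{\tY^2}).
\]
Then $q\le\frac25e^{-M}$, $q\le\underline m/4$, and
$\frac45e^{-3M/2}\le\underline m\le2e^{-M}$. Let $\Gamma$ be the event that $B^3_{2\Delta}-B^3_\Delta$
is below the $q$-quantile of its law. Its conditional probability given $\F_\Delta$ is $q$. We
prescribe the values at time $2\Delta$ as follows.
\begin{itemize}
\item On $\Gamma$, both first components equal $-M_{k+1}$. The second components equal $0$ and
$\ln2$, ordered as they were at time $\Delta$.
\item Off $\Gamma$, both solutions take the value
\[
\Big(\ln\frac{e^{Y^1_\Delta}-qe^{-M_{k+1}}}{1-q},\ \ln\frac{\underline m-q}{1-q}\Big).
\]
\end{itemize}
For each component of each solution, the exponential of the prescribed value has the correct
conditional mean at time $\Delta$. We define the exponentials on $[\Delta,2\Delta]$ by conditional
expectation. They are martingales driven by $B^3$ only, so the terms involving $\chi$ vanish and
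the system is satisfied.

Let $\Omega_{k+1}=\Omega_k\cap\Gamma$. On this event \eqref{state} holds for $k+1$. On
$\Omega_k\setminus\Gamma$ the two solutions have merged, and we keep them constant until $T$. The
bounds above show that $|Y|,|\tY|\le C_*M_k$ throughout stage $k$, for an absolute constant $C_*$.

\emph{Conclusion.} We have $\PP(\Omega_{k+1})\le\exp(-\sum_{l\le k}M_l)$. So a.s.\ only finitely
many stages are run. We obtain two solutions with a common terminal value $\xi$ and with
$Y_0\ne\tY_0$. The variable $S=\sup_t(|Y_t|\vee|\tY_t|)$ satisfies
\[
\PP(S>C_*M_k)\le\exp\Big(-\sum_{l\le k}M_l\Big).
\]
Replacing $\ell(x)$ by $\ell(x)+x^{3/2}$, we may assume $\ell(x)\ge x^{3/2}$. For $j\ge j_0$, let the
sequence $(M_k)$ take the value $2^j$ exactly $\lceil2^{-j}\ell(C_*2^{j+1})\rceil$ times. Then
\[
\sum_kM_k^{1-r}\le\sum_{j\ge j_0}\big(2^{-rj}\ell(C_*2^{j+1})+2^{(1-r)j}\big).
\]
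This series converges by the hypothesis on $\ell$. So $2\sum_k\Delta_k\le T$ if $j_0$ is large. For
$C_*2^j\le x<C_*2^{j+1}$ we get $\PP(S>x)\le\exp(-\ell(C_*2^{j+1}))\le e^{-\ell(x)}$. Thus $\xi$ has
the required tail and $Y,\tY\in\mathcal E$. Lemma \ref{lem:energy} gives $Z,\tZ\in\mathcal M$. \qed

\subsection{Proof of Theorem \ref{thm:cex2}}

(i) Let $0=t_0<t_1<\cdots$ increase to $T$, and put $s_k=(-1)^{k+1}$. Let $W_k$ be the increment
over $[t_{k-1},t_k]$ of $B^1$ if $k$ is odd, and of $B^2$ if $k$ is even. Let
$\nu=\min\{k:W_k<0\}$, so that $\PP(\nu=k)=2^{-k}$. Put $\eps_k=c_*/((k+1)\ln^2(k+1))$, with $c_*$
chosen so that $\sum_k\eps_k=e^{-3}$, and define
\[
\xi=s_\nu\ln\eps_\nu .
\]
For $c<1$ we have $\eps_k^{-c}=o(k)$. Hence $\E[\exp(e^{c|\xi|})]<\infty$.

Take any $y_0\in[-1,1]$, and define $y_k$ by
\[
e^{s_ky_k}=2e^{s_ky_{k-1}}-\eps_k .
\]
If $|y_{k-1}|\le3$, then $y_k$ is well defined and $|y_k-y_{k-1}-s_k\ln2|\le e^3\eps_k$. The signs
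alternate, so induction gives $|y_k|\le1+\ln2+1<3$ for all $k$.

On $\{\nu\ge k\}$, for $t\in[t_{k-1},t_k]$, define $Y$ by
\[
e^{s_kY_t}=\E_t\big[e^{s_ky_k}\one_{\{W_k\ge0\}}+\eps_k\one_{\{W_k<0\}}\big].
\]
This piece starts at $y_{k-1}$. It ends at $y_k$ if $\nu>k$, and at $\xi$ if $\nu=k$. For odd $k$,
$e^Y$ is a martingale driven by $B^1$, so $\LL Y=-\frac12Z_1^2=-g(Z)$. For even $k$, $e^{-Y}$ is a
martingale driven by $B^2$, so $\LL Y=\frac12Z_2^2=-g(Z)$. Put $Y=\xi$ after $t_\nu$.

This is a solution with $Y_0=y_0$ and $\sup_t|Y_t|\le|\xi|$. It belongs to
$\mathcal E\times\mathcal M$ by Lemma \ref{lem:energy}. Since $y_0$ is arbitrary in $[-1,1]$, this
proves (i).

(ii) Here (D) holds with $\alpha=\beta=0$ and $\gamma=1$. By Theorem \ref{thm:ex}, a solution in
$\mathcal E\times\mathcal M$ exists, and every such solution is admissible. Take two of them. Put
$\bar Y=(Y+\tY)/2$, $\bar Z=(Z+\tZ)/2$ and $b=(\bar Z_1,-\bar Z_2)$, so that $\hat g=b\cdot V$.

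On $[0,\tau_x]$ both solutions are bounded by $x$, so $b$ is in BMO there. Let $Q_x$ be the
corresponding Girsanov measure. Under $Q_x$, $U$ is a bounded martingale on $[0,\tau_x]$, whence
$\E^{Q_x}\int_0^{\tau_x}|V|^2\dd t\le4x^2$. The drift of $\bar Y$ under $Q_x$ is
$g(\bar Z)-g(V)/4$. Apply It\^o's formula to $F(\bar Y)$, where $F(y)=e^{|y|}-|y|$ satisfies
$F''-|F'|=1$. This bounds the relative entropy of $Q_x$:
\[
\mathsf h:=\tfrac12\E^{Q_x}\int_0^{\tau_x}|\bar Z|^2\dd t\le e^x(1+x^2/2).
\]
By the entropy inequality and \eqref{tail}, for large $x$,
\[
Q_x(\tau_x<T)\le\frac{\mathsf h+\ln2}{-\ln\PP(\tau_x<T)}\le C_\xi\,x^2e^{(1-c)x}.
\]
For fixed $t$ and $x_0\le x$, it follows that
\[
\E^{Q_{x_0}}|U_{t\wedge\tau_{x_0}}|\le\E^{Q_x}|U_{\tau_x}|\le2x\,Q_x(\tau_x<T).
\]
The right side tends to $0$ as $x\to\infty$. Hence $U=0$. \qed

\appendix
\section{An auxiliary result on one-dimensional quadratic BSDEs}

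The following is a form of Kobylanski's theorem \cite{Ko} with a random coefficient. We include her
argument for completeness.

\begin{lem}\label{lem:max}
Let the scalar generator $f(t,x,u)$ be continuous in $(x,u)$, with $|f|\le a_t+L|u|^2$. Suppose that
$\int_0^Ta_t\dd t$ and $\eta$ are bounded. Then the BSDE with data $(\eta,f)$ has a bounded solution
$Y$ that is maximal in the following sense. If $Y'$ is a bounded It\^o process with
$\DD Y'\in{\rm BMO}$, $-\LL Y'\le f(Y',\DD Y')$ and $Y_T'\le\eta$, then $Y'\le Y$.
\end{lem}

\begin{proof}
Put
\[
f_m(x,u)=L|u|^2+\sup_{x',u'}\big\{f(x',u')-L|u'|^2-m|x-x'|-m|u-u'|\big\}.
\]
Then $f\le f_m\le a+L|u|^2$, and $f_m$ decreases to $f$ locally uniformly in $(x,u)$. Each $f_m$
satisfies (A1), (A2) and (A3). The case (A2) of Lemma \ref{lem:bdd}, which does not use the present
lemma, gives bounded solutions $(Y^m,Z^m)$. By Lemmas \ref{lem:apriori} and \ref{lem:energy}, they
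are bounded uniformly in $m$, and $(Z^m)$ is bounded in BMO.

Linearization and Girsanov's theorem for BMO martingales give $Y'\le Y^m$ and $Y^{m+1}\le Y^m$. Let
$Y=\lim Y^m$. Pass to a subsequence along which $Z^m$ converges weakly in $L^2(\PP\otimes{\rm d}t)$
to some $Z$. For $l>m$,
\[
|f_m(Y^m,Z^m)-f_l(Y^l,Z^l)|\le2a+C(|Z^m-Z^l|^2+|Z^m-Z|^2+|Z|^2).
\]
Apply It\^o's formula to $\psi(Y^m-Y^l)$, where $\psi(0)=\psi'(0)=0$ and $\psi''=4C\psi'+2$. Then let
$l\to\infty$, using weak lower semicontinuity. This gives
\[
\E\int_0^T|Z^m-Z|^2\dd t\le\E\int_0^T\psi'(Y^m-Y)(2a+C|Z|^2)\dd t .
\]
The right side tends to $0$ by dominated convergence. Along a further subsequence,
$f_m(Y^m,Z^m)\to f(Y,Z)$ in $L^1(\PP\otimes{\rm d}t)$. So $(Y,Z)$ is a solution, and $Y'\le Y$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Bo} N. Bourbaki, \emph{General Topology}, Chapter II, \S3.5, Springer, 1989.
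\bibitem{BB} H. Brezis, F. Browder, A general principle on ordered sets in nonlinear functional
analysis, Adv. Math. 21 (1976) 355--364.
\bibitem{BH06} P. Briand, Y. Hu, BSDE with quadratic growth and unbounded terminal value, Probab.
Theory Related Fields 136 (2006) 604--618.
\bibitem{BH08} P. Briand, Y. Hu, Quadratic BSDEs with convex generators and unbounded terminal
conditions, Probab. Theory Related Fields 141 (2008) 543--567.
\bibitem{BR} P. Briand, A. Richou, On the uniqueness of solutions to quadratic BSDEs with
non-convex generators, arXiv:1801.00157.
\bibitem{DHR} F. Delbaen, Y. Hu, A. Richou, On the uniqueness of solutions to quadratic BSDEs with
convex generators and unbounded terminal conditions, Ann. Inst. H. Poincar\'e Probab. Statist. 47
(2011) 559--574.
\bibitem{FHT20} S. Fan, Y. Hu, S. Tang, On the uniqueness of solutions to quadratic BSDEs with
non-convex generators and unbounded terminal conditions, C. R. Math. 358 (2020) 227--235.
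\bibitem{FHT23} S. Fan, Y. Hu, S. Tang, Multi-dimensional backward stochastic differential
equations of diagonally quadratic generators: the general result, J. Differential Equations 368
(2023) 105--140; arXiv:2007.04481.
\bibitem{FHTguide} S. Fan, Y. Hu, S. Tang, 1D nonlinear backward stochastic differential equations:
a unified theory and applications, arXiv:2309.06233.
\bibitem{FHT25} S. Fan, Y. Hu, S. Tang, Multi-dimensional non-Markovian backward stochastic
differential equations of interactively quadratic generators, Electron. J. Probab. 30 (2025);
arXiv:2410.08748.
\bibitem{FHT26} S. Fan, Y. Hu, S. Tang, Systems of quadratic BSDEs with unbounded terminal data,
arXiv:2611.29271.
\bibitem{FdR} C. Frei, G. dos Reis, A financial market with interacting investors: does an
equilibrium exist?, Math. Financ. Econ. 4 (2011) 161--182.
\bibitem{Gr} A. Grigor'yan, Analytic and geometric background of recurrence and non-explosion of
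the Brownian motion on Riemannian manifolds, Bull. Amer. Math. Soc. 36 (1999) 135--249.
\bibitem{HT} Y. Hu, S. Tang, Multi-dimensional backward stochastic differential equations of
diagonally quadratic generators, Stochastic Process. Appl. 126 (2016) 1066--1086.
\bibitem{KS} Yu. Kabanov, C. Stricker, A teachers' note on no-arbitrage criteria, S\'eminaire de
Probabilit\'es XXXV, Springer, 2001, 149--152.
\bibitem{Ka} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math.
1579, Springer, 1994.
\bibitem{Ko} M. Kobylanski, Backward stochastic differential equations and partial differential
equations with quadratic growth, Ann. Probab. 28 (2000) 558--602.
\bibitem{PP} E. Pardoux, S. Peng, Adapted solution of a backward stochastic differential equation,
Systems Control Lett. 14 (1990) 55--61.
\bibitem{Peng} S. Peng, Open problems on backward stochastic differential equations, in: Control of
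Distributed Parameter and Stochastic Systems, Kluwer, 1999, 265--273.
\bibitem{W} S. Wang, Universal existence and generic uniqueness for quadratic BSDE systems in a
two-player stochastic differential game, arXiv:2609.29762.
\bibitem{X} H. Xing, On backward stochastic differential equations and strict local martingales,
arXiv:1105.2973.
\bibitem{XZ} H. Xing, G. \v Zitkovi\'c, A class of globally solvable Markovian quadratic BSDE
systems and applications, Ann. Probab. 46 (2018) 491--550.
\end{thebibliography}
\end{document}
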